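# Triality and the generalized Hodge conjecture for abelian fourfolds with multiplication by a quartic CM-field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a complex abelian fourfold whose endomorphism algebra is a quartic CM-field $E$. The hermitian form of $A$ determines a definite quaternion algebra $D(A)$ over $\mathbb Q$. Assume that $D(A)$ has discriminant $2$ or $3$ and is split by $E$. We prove the generalized Hodge conjecture for all powers of $A$, and for all powers of the product of $A$ with an associated abelian surface of CM-type. The hypothesis holds along infinitely many Shimura curves for each of infinitely many fields $E$, including non-Galois ones. The cycles come from theta divisors on Prym surfaces, which realize Clifford multiplication between the half-spin representations of $\mathrm{Spin}(2,6)$. We do not settle the conjecture for the other fourfolds of this type.

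## 1. Introduction

### 1.1. The results and an outline of the construction

Let $E$ be a quartic CM-field with real subfield $F$ and complex embeddings $\sigma_1,\bar\sigma_1,\sigma_2,\bar\sigma_2$. Let $A$ be a complex abelian fourfold with $\mathrm{End}_{\mathbb Q}(A)=E$. Set $H:=H^1(A,\mathbb Q)$ and write $H_{\mathbb C}=\oplus_\sigma H_\sigma$. The embeddings can be labeled so that
$$\dim H^{1,0}_{\sigma_1}=2,\qquad \dim H^{1,0}_{\sigma_2}=1,$$
since the other signatures force additional endomorphisms [Sh].

The *generalized Hodge conjecture* [Gr] for a smooth projective variety $Y$ concerns rational Hodge substructures $W\subset H^n(Y,\mathbb Q)$. It states that if $W^{p,q}=0$ for $\min(p,q)<c$, then $W$ is supported on an algebraic subset of codimension $c$. The Hodge classes on the powers of $A$ are generated by divisors [MZ1]. However, $H^4(A,\mathbb Q)$ contains a Hodge structure with complexification
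$$(\wedge^2H_{\sigma_1}\oplus\wedge^2H_{\bar\sigma_1})\otimes(\wedge^2H_{\sigma_2}\oplus\wedge^2H_{\bar\sigma_2}).\tag{1.1.1}$$
It has types $(3,1)$ and $(1,3)$, so it should be supported on a divisor.

There is a related case of the usual Hodge conjecture. Let $\mathbb T$ be the torus $\{e\in E^\times : e\bar e=1\}$, and let $\alpha_i$ be the restriction of $\sigma_i$ to $\mathbb T$. The rational representation of $\mathbb T$ with the four characters $\alpha_1^{\pm1}\alpha_2^{\pm1}$ is $H^1(S,\mathbb Q)$ for an abelian surface $S$ of CM-type, where $H^{1,0}(S)$ has characters $\alpha_1\alpha_2^{\pm1}$. The Hodge structure $\wedge^2_EH$ embeds in $H^2(S,\mathbb Q)$. This yields Hodge classes of codimension two on the sixfold $A\times S$ which are not polynomials in divisor classes.

The usual Hodge conjecture holds for abelian varieties of dimension at most five [Ma, MZ2]. Abdulali reduced the generalized conjecture to the usual one for many abelian varieties [A1, A2]. If $E$ contains an imaginary quadratic field, then (1.1.1) can be treated with the Weil classes of [Ma]. Schoen's construction [Sc] applies to certain Jacobians with multiplication by a cyclotomic field. We know of no earlier result on (1.1.1), or on the above classes on $A\times S$, when $E$ is not Galois over $\mathbb Q$.

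Write a polarization of $H$ as $\mathrm{tr}_{E/\mathbb Q}(\xi h)$, where $\bar\xi=-\xi$ and $h$ is hermitian. Let $B$ be the quaternion algebra $(E/F,-\det h)$, so that $SU(h)\cong SL_1(B)$. It is ramified at $\sigma_1|_F$ and split at $\sigma_2|_F$. Let $D(A)$ be the rational quaternion algebra in the Brauer class of $\mathrm{Cor}_{F/\mathbb Q}(B)$. A place of $\mathbb Q$ ramifies in $D(A)$ precisely when an odd number of places above it ramify in $B$. In particular, $D(A)$ is definite. Set
$$D_2:=(-1,-1)_{\mathbb Q},\qquad D_3:=(-1,-3)_{\mathbb Q}.$$

**Theorem 1.1.1.** *Assume that $D(A)$ is $D_2$ or $D_3$, and that $E$ splits $D(A)$. Then the generalized Hodge conjecture holds for $A^k\times S^l$, for all $k,l\geq0$.*

Suppose that for $p=2$ or for $p=3$, no prime of $F$ above $p$ splits in $E$. Then the hypothesis holds on infinitely many complete one-parameter families of fourfolds with multiplication by $E$ (Proposition 8.1.1). It is nevertheless a strong restriction on $B$, and the theorem is only a partial solution for fourfolds of this type.

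The proof places $A$ and $S$ in a six-dimensional family. Let $T$ be a rational quadratic space of signature $(2,6)$ whose even Clifford algebra is $M_4(D)\times M_4(D)$, with $D$ a definite quaternion algebra. A point $x$ of the period domain $\Omega$ of $T$ makes the two half-spin representations the first cohomology groups of abelian eightfolds $A_+(x)$ and $A_-(x)$.

**Theorem 1.1.2.** *If $D$ is $D_2$ or $D_3$, then every $\mathrm{Spin}(T)$-invariant class on every power of $A_+(x)\times A_-(x)$ is algebraic, for all $x\in\Omega$.*

For $x$ in an open set, $A_+(x)$ is a factor of the Jacobian of an étale dicyclic cover of a genus $3$ curve $C$. The cover factors through a double cover $C'\to C$. Two translates $N^\pm$ of its Prym surface meet the theta divisor of $C'$ in curves $\Theta^\pm$. We construct a map $C'\times\Theta^+\to N^-$ which pulls $\Theta^-$ back to twice a divisor. The double cover of $N^-$ branched along $\Theta^-$ is therefore dominated by a product of curves, and its twisted cohomology cuts out the vector representation in the tensor product of the two half-spin representations. At a suitable point $x$, the variety $A_+(x)$ is isogenous to $A^2$ and $S$ is a factor of $A_-(x)$.

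Several ingredients have precedents.

- Prym varieties of covers with the quaternion group were studied by van Geemen and Verra [vGV] and by Donagi and Livné [DL]. Proposition 4.2.1 for $D_2$ is due to them, and [vGV] considers Hodge classes defined by spin representations.
- Poon [Po] studies the Hodge-theoretic relation between quaternionic eightfolds and K3 surfaces of Picard number $14$.
- The curves $\Theta^\pm$ are Kanev's Prym–Brill–Noether loci [Ka], and are an instance of Donagi's tetragonal construction [Do].
- The expectation that the double cover branched along a theta divisor carries a spin representation comes from Lysenko's theta sheaf and his geometric Waldspurger periods [L1, L2].
- Paranjape [Pa] obtained Kuga–Satake correspondences by dominating a surface by a product of curves.

A proof of the algebraicity of the Kuga–Satake correspondence for all K3 surfaces was announced in [O2] and then withdrawn; we do not use it. The Hodge conjecture for abelian varieties of CM-type [O1] is used only in Corollary 8.2.1.

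### 1.2. Organization of the paper

Section 3 introduces the eightfolds $A_\pm(x)$ and a criterion for the algebraicity of their invariant classes. In Section 4 we show that dicyclic covers realize $A_+(x)$ on an open subset of $\Omega$. Section 5 constructs the algebraic correspondence. Theorem 1.1.2 is proved in Section 6 and Theorem 1.1.1 in Section 7. Section 8 contains examples and a corollary.

## 2. Notation

Abelian varieties are taken up to isogeny. Cohomology is rational unless other coefficients are indicated.

| Symbol | Meaning | Section |
|---|---|---|
| $\mathrm{Hg}(X)$ | the Hodge group of $X$ | 3.1 |
| $G(X)$ | the group fixing all algebraic classes on powers of $X$ | 3.1 |
| $H_\pm$, $U_\pm$ | the rational and complex half-spin representations | 3.2 |
| $\Gamma$, $\mathcal V$ | a dicyclic group and its flat rank two bundle | 4.1 |
| $\pi:C'\to C$, $\iota$, $\eta$ | a double cover, its involution, and its $2$-torsion line bundle | 4.1 |
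| $P$, $\Xi$ | the Prym surface and its principal polarization | 5.1 |
| $N^\pm$, $\Theta^\pm$ | translates of $P$ and their theta curves | 5.1 |
| $\mathcal G$ | $\mathrm{Res}_{F/\mathbb Q}SL_1(B)\times\mathbb T$ | 7.1 |

## 3. Half-spin abelian eightfolds

### 3.1. The group fixing the algebraic classes

Let $X$ be an abelian variety. Its Hodge circle acts by $z$ on $H^{1,0}(X)$ and by $z^{-1}$ on $H^{0,1}(X)$. The Hodge group $\mathrm{Hg}(X)$ is the Zariski closure of this circle over $\mathbb Q$. Let $G(X)\subset GL(H^1(X))$ be the subgroup fixing all algebraic classes on all powers of $X$. It contains $\mathrm{Hg}(X)$, preserves every polarization, and commutes with every algebraic correspondence between powers of $X$.

**Lemma 3.1.1.** *Every $G(X)$-invariant class on a power of $X$ is algebraic.*

*Proof.* On complex abelian varieties the Künneth projectors are algebraic, and homological equivalence equals numerical equivalence [Li]. By [Ja], the homological motives generated by $h^1(X)$ form a semisimple Tannakian category. Its group is generated by the weight cocharacter and the kernel $G'$ of the Tate character. The $G'$-invariant classes are thus precisely the algebraic ones. Hence $G'\subset G(X)$, and the statement follows. $\square$

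### 3.2. The eightfolds $A_\pm(x)$

Let $T$ be a rational quadratic space of signature $(2,6)$ with $C^+(T)\cong M_4(D)\times M_4(D)$. Let $H_\pm$ be the two simple $C^+(T)$-modules. Each has dimension $16$ and endomorphism algebra isomorphic to $D$. We have
$$H_{\pm,\mathbb C}=U_\pm\otimes\mathbb C^2,$$
where $U_\pm$ are the $8$-dimensional half-spin representations. The only non-trivial irreducible representations of $\mathfrak{so}_8$ of dimension at most $8$ are $T_{\mathbb C}$, $U_+$ and $U_-$. Denoting other irreducible representations by their dimensions, we have
$$U_+\otimes U_+=\mathbf 1\oplus\mathbf{28}\oplus\mathbf{35},\qquad U_+\otimes U_-=T_{\mathbb C}\oplus\mathbf{56}.\tag{3.2.1}$$

Let $\Omega$ be a connected component of the space of oriented positive planes in $T_{\mathbb R}$. A point $x\in\Omega$ determines a circle $u_x:U(1)\to\mathrm{Spin}(T_{\mathbb R})$. Its weights on $T_{\mathbb C}$ are $2,0,-2$, with multiplicities $1,6,1$. Its weights on $U_\pm$ are $1,-1$, each with multiplicity $4$.

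The Kuga–Satake construction [vG] provides $\mathrm{Spin}(T)$-invariant forms $\psi_\pm$ polarizing these Hodge structures on $H_\pm$, for all $x\in\Omega$. We get abelian eightfolds $A_\pm(x)$ with first cohomology $H_\pm$. Set $X_x:=A_+(x)\times A_-(x)$. For very general $x$ we have $\mathrm{Hg}(X_x)=\mathrm{Spin}(T)$.

A *split $D$-space* is a $16$-dimensional rational symplectic space with an action of $D$, such that adjunction induces conjugation on $D$ and there is a $D$-invariant Lagrangian subspace. Such a space corresponds to a hyperbolic skew-hermitian form of rank $4$ over $D$, so it is unique up to isomorphism. Its polarized weight one Hodge structures preserved by $D$ form the connected $6$-dimensional domain $\Omega_D=SO^*(8)/U(4)$ [Sh].

**Lemma 3.2.1.** *The pair $(H_+,\psi_+)$ is a split $D$-space, and the resulting map $\Omega\to\Omega_D$ is surjective.*

*Proof.* Adjunction induces a positive involution on $D$, which must be conjugation. The space $T$ contains a hyperbolic plane, by Meyer's theorem. The plane determines a rational cocharacter of $\mathrm{Spin}(T)$ with weights $\pm1$ on $H_+$. Its two eigenspaces are $D$-invariant and Lagrangian.

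Both $\mathrm{Spin}(T)$ and $SO^*(8)$ have dimension $28$. Hence the identity component of $\mathrm{Spin}(T_{\mathbb R})$ surjects onto the connected group $SO^*(8)$ and acts transitively on $\Omega_D$. $\square$

The group $G(X_x)$ commutes with $D\times D$, so its complexification acts on $U_+$ and on $U_-$.

**Lemma 3.2.2.** *If $G(X_x)_{\mathbb C}$ preserves the summand $T_{\mathbb C}$ of $U_+\otimes U_-$, then $G(X_x)\subset\mathrm{Spin}(T)$.*

*Proof.* Set $U:=U_+\oplus U_-$, so that $C(T_{\mathbb C})=\mathrm{End}(U)$. There is an invariant symmetric form $b=b_+\oplus b_-$ on $U$ for which Clifford multiplication by every vector is self-adjoint [Ch]. Up to scalars, $\psi_\pm=b_\pm\otimes\det$. An element $g=(g_+,g_-)$ of $G(X_x)(\mathbb C)$ thus preserves $b$.

Identify $U_+\otimes U_-$ with $\mathrm{Hom}(U_+,U_-)$ using $b_+$. The summand $T_{\mathbb C}$ consists of the Clifford multiplications. Given $t\in T_{\mathbb C}$, there is therefore $t'\in T_{\mathbb C}$ with $g_-tg_+^{-1}=t'$ on $U_+$. Taking adjoints gives $g_+tg_-^{-1}=t'$ on $U_-$. So $g$ belongs to the even Clifford group. Its norm is $g^*g=1$, so it belongs to $\mathrm{Spin}(T_{\mathbb C})$. $\square$

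## 4. Dicyclic covers of curves of genus three

### 4.1. The Prym eightfold

Fix $m\in\{2,3\}$ and set $D:=D_m$. Let $\Gamma$ be the group of Hamilton quaternions generated by $\zeta:=e^{\pi i/m}$ and $j$. Its rational span is $D$.

Let $\tilde C\to C$ be a connected étale $\Gamma$-cover of a curve of genus $3$. Let $\mathcal V$ be the flat bundle on $C$ associated to the representation $\Gamma\subset SL_2(\mathbb C)$. Let $A_1$ be the factor of the Jacobian of $\tilde C$ corresponding to the factor $D$ of $\mathbb Q[\Gamma]$. Then
$$H^1(A_1,\mathbb C)=U_1\otimes\mathbb C^2,\qquad U_1:=H^1(C,\mathcal V),$$
and $U_1$ has Hodge numbers $(4,4)$.

Set $C':=\tilde C/\langle\zeta\rangle$. Let $\pi:C'\to C$ be the étale double cover, $\iota$ its involution, and $\eta$ the line bundle of order two defining it. The curve $C'$ has genus $5$. We identify characters of finite order of a fundamental group with the corresponding torsion line bundles. We have $\mathcal V=\pi_*\chi$ for a character $\chi$ of order $2m$, and so $U_1=H^1(C',\chi)$. The bundle $\det\mathcal V=\mathrm{Nm}(\chi)\otimes\eta$ is trivial. Hence
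$$\mathrm{Nm}(\chi)=\eta.\tag{4.1.1}$$

### 4.2. The period map

**Proposition 4.2.1.** *There is a cover $\tilde C\to C$ such that $H^1(A_1)$ is a split $D$-space and the period map from the deformation space of $C$ to $\Omega_D$ is a local isomorphism.*

*Proof.* **Step 1.** Let $C_0$ be the stable curve with smooth rational components $R_0,R_1,R_2,R_3$, any two of which meet once. We take the indices $1,2,3$ cyclically. Set
$$g_1=g_2=j,\qquad g_3=\zeta.$$
Glue the trivial $\Gamma$-covers of the components by $g_a$ at $R_a\cap R_{a+1}$, and by the identity at the nodes on $R_0$. The resulting étale cover $\tilde C_0$ is connected, and it extends over the deformation space of $C_0$.

Let $\tilde C\to C$ be a nearby smooth fiber. All components of $\tilde C_0$ are rational, so the image of $H^1(\tilde C_0)$ in $H^1(\tilde C)$ is a $\Gamma$-invariant Lagrangian subspace. Thus $H^1(A_1)$ is a split $D$-space.

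**Step 2.** The codifferential of the period map of a curve is the multiplication of holomorphic one-forms. Taking $\Gamma$-invariants, the codifferential of our period map is
$$\wedge^2H^0(C,\omega_C\otimes\mathcal V)\longrightarrow H^0(C,\omega_C^2),\qquad s\wedge t\mapsto\det(s,t).\tag{4.2.1}$$
Both sides have dimension $6$. This remains true on $C_0$, since $H^0(C_0,\mathcal V)=0$. It suffices to prove that (4.2.1) is an isomorphism for $C_0$.

A section of $\omega_{C_0}\otimes\mathcal V$ is determined by its residues $x_a\in\mathbb C^2$ on $R_a$ at the nodes $R_a\cap R_{a+1}$. Its residues at the other three nodes are $\pm(g_ax_a-x_{a+1})$, and the only constraint is $\sum_a(1-g_a)x_a=0$. A pair of sections is described in the same way, with $x_a\in M_2(\mathbb C)=\mathbb H\otimes\mathbb C$. The biresidues of its image under (4.2.1) are the determinants of the six residues. It therefore suffices to show that the six real quadratic forms
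$$|x_a|^2,\qquad |g_ax_a-x_{a+1}|^2\qquad(a=1,2,3)\tag{4.2.2}$$
are linearly independent on $\{x\in\mathbb H^3:\sum_a(1-g_a)x_a=0\}$.

**Step 3.** Set $y_a:=(1-g_a)x_a$, so that $y_1+y_2+y_3=0$. We have $(1-g_a)^{-1}=\frac12(1+p_a)$, where
$$p_1=p_2=j,\qquad p_3=ti,\qquad t:=\cot(\pi/2m)\neq0.$$
The first three forms in (4.2.2) span the space $Q_0$ with basis $|y_1|^2$, $|y_2|^2$, $\mathrm{Re}(\bar y_1y_2)$.

For a pure quaternion $c$, the bilinear form $\omega_c(y,y'):=\mathrm{Re}(\bar ycy')$ is alternating. Hence $\omega_c(y_a,y_{a+1})=\omega_c(y_1,y_2)$ for all $a$. The map $c\mapsto\omega_c(y_1,y_2)$ is injective modulo $Q_0$.

We have $g_ax_a=\frac12(p_a-1)y_a$. Modulo $Q_0$ we get
$$|g_ax_a-x_{a+1}|^2\equiv\tfrac12\,\omega_{c_a}(y_1,y_2),\qquad c_a:=\mathrm{Im}\big((1+p_a)(1+p_{a+1})\big).$$
Explicitly, $c_1=2j$, $c_2=ti+j-tk$ and $c_3=ti+j+tk$. These are linearly independent. $\square$

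## 5. A correspondence from theta divisors on Prym surfaces

### 5.1. The two theta curves

We recall the following facts from [Mu].

- The kernel of $\mathrm{Nm}:\mathrm{Pic}^0(C')\to\mathrm{Pic}^0(C)$ has two components. The identity component is the Prym surface $P$, and the other one contains $\mathcal O(p-\iota p)$ for all $p\in C'$.
- The class of the theta divisor $\Theta\subset\mathrm{Pic}^4(C')$ restricts to translates of $P$ as twice a principal polarization $\Xi$.
- The parity of $h^0$ distinguishes the two components of $\mathrm{Nm}^{-1}(\omega_C)$. On the even one, the locus $h^0>0$ supports a divisor of class $\Xi$.

Call $C$ *general* if it is not hyperelliptic and there is no effective divisor $\Delta$ with $\mathcal O(2\Delta)\cong\omega_C\otimes\eta$.

These conditions hold on a dense open subset of the deformation space. Indeed, the existence of $\Delta$ implies the vanishing of a theta constant with characteristic $(a,b)\in\frac14\mathbb Z^6\setminus\frac12\mathbb Z^6$. By its Fourier expansion, a theta constant vanishes identically only if $2a\in\mathbb Z^3$ and $\cos(2\pi(n+a)\cdot b)=0$ for all $n\in\mathbb Z^3$. This forces $2b\in\mathbb Z^3$. Finally, the period matrices of non-hyperelliptic curves of genus $3$ form an open subset of the Siegel space.

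Assume in the rest of Section 5 that $C$ is general. Let $N^+$ and $N^-$ be the components of $\mathrm{Nm}^{-1}(\omega_C\otimes\eta)$, and set $\Theta^\pm:=\Theta\cap N^\pm$. Every $L\in N^\pm$ satisfies
$$\iota^*L\cong\omega_{C'}\otimes L^{-1}.\tag{5.1.1}$$

**Lemma 5.1.1.** *We have $h^0(L)=1$ for all $L\in\Theta^\pm$. The curves $\Theta^\pm$ are smooth and connected, of class $2\Xi$ and genus $5$.*

*Proof.* Let $s$ be a non-zero section of $L$. The one-form $s\cdot\iota^*s$ has divisor $\pi^*\pi_*\mathrm{div}(s)$, and $\pi_*\mathrm{div}(s)$ belongs to $|\omega_C\otimes\eta|$. So $s\cdot\iota^*s$ lies in the two-dimensional space $H^0(\omega_C\otimes\eta)$ of anti-invariant forms.

Suppose that $h^0(L)\geq2$. On a pencil of sections, the associated linear map from the symmetric square to $H^0(\omega_C\otimes\eta)$ has a kernel. The kernel contains no non-zero square. Hence there are independent sections $s,t$ with $s\cdot\iota^*t+t\cdot\iota^*s=0$. The function $s/t$ is then anti-invariant. Its divisors of zeros and poles are $\pi^*\Delta_0$ and $\pi^*\Delta_\infty$, where $2\Delta_0\sim2\Delta_\infty$ and $\deg\Delta_0\leq2$.

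If $\deg\Delta_0=1$, then $C$ is hyperelliptic. If $\deg\Delta_0=2$, then $L=\pi^*\mathcal O(\Delta_0)$ and $\mathcal O(2\Delta_0)\cong\omega_C\otimes\eta$. Both cases are excluded.

Thus $\Theta$ is smooth at $L$, with conormal line spanned by $s\cdot\iota^*s$. This form is anti-invariant, so it is non-zero on the tangent space of $N^\pm$. Hence $\Theta^\pm$ is a smooth divisor of class $2\Xi$. It is ample, so connected, and its genus is given by adjunction. $\square$

### 5.2. The pull-back of $\Theta^-$ is divisible by two

For $L\in\mathrm{Pic}^4(C')$ define $a_L:C'\to\mathrm{Pic}^4(C')$ by $a_L(p):=L(p-\iota p)$. This is a translate of the Abel–Prym map. The cycle $(a_L)_*[C']$ has class $2\Xi$ in a translate of $P$. If $h^0(L)=1$, let $\Delta_L$ be the effective divisor in $|L|$.

**Lemma 5.2.1.** *Assume that $L$ satisfies (5.1.1) and $h^0(L)=1$. Then $h^0(a_L(p))>0$ if and only if $\iota p\in\Delta_L$.*

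*Proof.* The condition is clearly sufficient. Assume that $h^0(a_L(p))>0$. If $h^0(L(p))=1$, then $\iota p\in\Delta_L+p$, so $\iota p\in\Delta_L$. Otherwise, Riemann–Roch and (5.1.1) give $h^0((\iota^*L)(-p))>0$, and again $\iota p\in\Delta_L$. $\square$

Define
$$f:C'\times\Theta^+\longrightarrow N^-,\qquad f(p,L):=a_L(p).$$
The map is surjective, since the ample curve $\Theta^+$ has finite stabilizer. Let $\mathcal D$ be the reduced divisor $\{(p,L):\iota p\in\Delta_L\}$.

**Proposition 5.2.2.** *We have $f^*\Theta^-=2\mathcal D$.*

*Proof.* The supports agree by Lemma 5.2.1, and $\mathcal D$ is finite over $\Theta^+$. It suffices to compare the two divisors on $C'\times\{L\}$ for general $L$.

The pencil $|\omega_C\otimes\eta|$ is base point free, as $C$ is not hyperelliptic. The map $L\mapsto\pi_*\Delta_L$ from $\Theta^+$ to this pencil has finite fibers. So $\Delta_L$ consists of four distinct points.

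Let $\iota p\in\Delta_L$ and set $L':=a_L(p)$. Then $p\in\Delta_{L'}$. The one-form conormal to $\Theta$ at $L'$ therefore vanishes at $p$, and being anti-invariant, also at $\iota p$. Hence $a_L^*\Theta^-$ has multiplicity at least two at each of its four points. Its degree is $(2\Xi)^2=8$, so all four multiplicities equal two. $\square$

Choose a square root $\mathcal M$ of $\mathcal O(\Theta^-)$. It has class $\Xi$ and defines a smooth double cover $Y\to N^-$ branched along $\Theta^-$. Let $\varepsilon$ be the corresponding character of $\pi_1(N^-\setminus\Theta^-)$. By Proposition 5.2.2, $f^*\varepsilon$ extends to a character $\varepsilon_1\boxtimes\varepsilon_2$ of $\pi_1(C'\times\Theta^+)$, with line bundle $f^*\mathcal M(-\mathcal D)$. In particular,
$$\varepsilon_1=a_L^*\mathcal M\otimes\iota^*L^{-1},\qquad L\in\Theta^+.\tag{5.2.1}$$

**Lemma 5.2.3.** *After possibly interchanging $N^+$ and $N^-$, there is a character $\lambda$ of $\pi_1(N^-)$, of order dividing $2m$, such that $\varepsilon_1\cdot a_L^*\lambda=\chi$.*

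*Proof.* The map $a_L$ induces $1-\iota:\mathrm{Pic}^0(C')\to P$ on Albanese varieties. Its kernel $\pi^*\mathrm{Pic}^0(C)$ is connected. Dually, $a_L^*$ maps $\mathrm{Pic}^0(N^-)$ isomorphically onto $P$. It remains to arrange that $\chi$ and $\varepsilon_1$ lie in the same coset of $P$.

The coset of $a_L^*\mathcal M$ does not change if we translate the Abel–Prym map, or replace $\mathcal M$ by another line bundle of class $\Xi$. We compute it as follows. Lift the four points of a reduced canonical divisor of $C$ to $C'$, choosing the lifts so that the resulting line bundle $M$ has odd $h^0$. The curve $C'$ is not hyperelliptic, so $h^0(M)=1$, by Clifford's theorem. By Lemma 5.2.1, the effective divisor $a_M^*\Xi$, of degree four, has support $\iota\Delta_M$. So the coset is that of $\iota^*M$.

Equation (5.2.1) now gives $\varepsilon_1\equiv\iota^*(M\otimes L^{-1})$ modulo $P$. Hence $\mathrm{Nm}(\varepsilon_1)=\eta$, and interchanging $N^+$ and $N^-$ moves $\varepsilon_1$ to the other component of $\mathrm{Nm}^{-1}(\eta)$. The statement follows from (4.1.1). $\square$

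### 5.3. An eight-dimensional subspace of $U_1\otimes U_2$

Write $f^*(\varepsilon\lambda)=\chi\boxtimes\chi'$. The character $\chi'$ has order dividing $2m$. We have $\lambda^2\neq1$, because $\chi^2\neq1$. The Lefschetz theorem for $\Theta^+\subset N^+$ then gives $(\chi')^2\neq1$. The values of $\chi'$ thus generate the imaginary quadratic field $\mathbb Q(\zeta)$.

The space $U_2:=H^1(\Theta^+,\chi')$ has Hodge numbers $(4,4)$. The Jacobian of the cyclic cover defined by $\chi'$ has an $8$-dimensional factor $A_2$ with
$$H^1(A_2,\mathbb C)=U_2\oplus\bar U_2.$$

**Proposition 5.3.1.** *There is an $8$-dimensional subspace $Z\subset U_1\otimes U_2$, invariant under $G(A_1\times A_2)_{\mathbb C}$, with $\dim Z^{2,0}=1$.*

*Proof.* Let $\tilde Y\to Y$ be the étale cyclic cover defined by $\lambda$. The surface $\tilde Y$ is an abelian cover of $N^-$. Let $e$ be the projector onto the eigenspace
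$$Z_0:=H^2(N^-\setminus\Theta^-,\varepsilon\lambda)\subset H^2(\tilde Y,\mathbb C).$$
It is a linear combination of deck transformations.

The local monodromy of $\varepsilon\lambda$ around the smooth curve $\Theta^-$ is non-trivial, so its cohomology equals its cohomology with compact supports. As $N^-\setminus\Theta^-$ is affine, both are concentrated in degree two. The Euler characteristic of $N^-\setminus\Theta^-$ is $8$. Hence $\dim Z_0=8$. The space $Z_0^{2,0}=H^0(N^-,\mathcal M\otimes\lambda)$ is one-dimensional.

By Proposition 5.2.2, there are étale abelian covers $C_1\to C'$ and $C_2\to\Theta^+$ such that $f$ lifts to a surjective morphism $\tilde f:C_1\times C_2\to\tilde Y$. The map $\tilde f^*$ is injective and sends $Z_0$ into
$$H^2(C'\times\Theta^+,\chi\boxtimes\chi')=U_1\otimes U_2.$$
Set $Z:=\tilde f^*Z_0$. The operator $(\deg\tilde f)^{-1}\tilde f^*e\tilde f_*$ is a projector onto $Z$, and is a complex linear combination of algebraic correspondences.

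The inclusion of $H^1(A_i)$ in $H^1(C_i)$ and the projection onto it are algebraic, by the Lefschetz $(1,1)$ theorem. So $Z$ is also the image of a complex linear combination of algebraic self-correspondences of $A_1\times A_2$. The group $G(A_1\times A_2)$ commutes with these. $\square$

## 6. Algebraicity of the $\mathrm{Spin}(T)$-invariant classes

*Proof of Theorem 1.1.2.* By Lemma 3.2.1 and Proposition 4.2.1, there is a non-empty open set $\Omega^0\subset\Omega$ on which $A_+(x)$ is $D$-equivariantly isogenous to the eightfold $A_1$ of a cover of a general curve $C$. Let $x\in\Omega^0$ satisfy $\mathrm{Hg}(X_x)=\mathrm{Spin}(T)$. Identify $U_1$ with $U_+$.

**Step 1: The representation $U_2$.** Set $G:=\mathrm{Hg}(X_x\times A_2)$. Its complex Lie algebra decomposes as $\mathfrak{so}_8\oplus\mathfrak k$, where $\mathfrak k$ is the kernel of the action on $H^1(X_x,\mathbb C)$. It preserves $U_2$, and it preserves $Z$ by Proposition 5.3.1.

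If $\mathfrak{so}_8$ acted trivially on $U_2$, then $Z$ would equal $U_1\otimes\ell$ for a line $\ell\subset U_2$ of pure Hodge type. Then $\dim Z^{2,0}$ would be $0$ or $4$, a contradiction. Hence $U_2$ is isomorphic to $U_+$, $U_-$ or $T_{\mathbb C}$, and $\mathfrak k$ acts on it by scalars.

The case of $U_+$ is excluded by (3.2.1), since $\dim Z=8$. The case of $T_{\mathbb C}$ is excluded because the Hodge circle has only two weights on $U_2$. So $U_2\cong U_-$, and $Z$ is the summand $T_{\mathbb C}$ of $U_+\otimes U_-$. The dual representation $\bar U_2$ is isomorphic to $U_-$ as well.

**Step 2: The variety $A_2$.** Consider the rational Hodge structure
$$\mathcal H:=\mathrm{Hom}_{G^{\mathrm{der}}}(H_-,H^1(A_2)).$$
Its complexification is a sum of four lines. Each is spanned by an isomorphism from a copy of $U_-$ onto $U_2$ or $\bar U_2$. Each line is invariant under the Hodge circle, so it has pure Hodge type. The source and the target both have Hodge numbers $(4,4)$, so this type is $(0,0)$.

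Thus $\mathcal H$ consists of morphisms of Hodge structures. As $H_-$ is irreducible, a non-zero element of $\mathcal H$ is induced by an isogeny between $A_2$ and $A_-(x)$.

**Step 3: Specialization.** Proposition 5.3.1 and Lemma 3.2.2 now give $G(X_x)\subset\mathrm{Spin}(T)$. All $\mathrm{Spin}(T)$-invariant classes on powers of $X_x$ are algebraic, by Lemma 3.1.1.

Fix one such class. The family $\{X_x\}$ descends to a projective family over an arithmetic quotient of $\Omega$. By the properness of relative Hilbert schemes, the locus in $\Omega$ where the class is algebraic is a countable union of closed analytic subsets. It contains every very general point of $\Omega^0$. By Baire's theorem, one of these subsets is $\Omega$. $\square$

## 7. Abelian fourfolds with multiplication by a quartic CM-field

### 7.1. The Hodge group

Let $A$ be as in Section 1.1. The group $\mathcal G:=\mathrm{Res}_{F/\mathbb Q}SL_1(B)\times\mathbb T$ acts on $H$ through $SU(h)$ and scalar multiplication. Write $\mathcal G_{\mathbb C}=SL(V_1)\times SL(V_2)\times\mathbb T_{\mathbb C}$, where $V_i$ is two-dimensional and corresponds to $\sigma_i|_F$. Set $\Lambda_i:=\alpha_i\oplus\alpha_i^{-1}$. Then
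$$H_{\mathbb C}=(V_1\otimes\Lambda_1)\oplus(V_2\otimes\Lambda_2),\qquad H^1(S,\mathbb C)=\Lambda_1\otimes\Lambda_2.\tag{7.1.1}$$
The Hodge circle of $A$ lifts to $u:U(1)\to\mathcal G(\mathbb R)$. The lift is trivial on $V_1$ and on $\alpha_2$, has weights $\pm1$ on $V_2$, and has weight $1$ on $\alpha_1$. It also induces the Hodge structure of $S$. The next lemma is known [MZ1].

**Lemma 7.1.1.** *The Zariski closure of the image of $u$ over $\mathbb Q$ is $\mathcal G$.*

*Proof.* The closure is connected and reductive. It surjects onto $\mathbb T$, since the Galois conjugates of the projection of $u$ span the rational cocharacters of $\mathbb T$. It is not a torus, since $A$ is not of CM-type.

Its derived Lie algebra is thus a non-zero Galois invariant semisimple subalgebra of $\mathfrak{sl}(V_1)\oplus\mathfrak{sl}(V_2)$. So it is either the whole sum or the graph of an isomorphism. A graph is not normalized by $u$. $\square$

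### 7.2. A point of the period domain $\Omega$

**Proposition 7.2.1.** *Assume that $E$ splits $D:=D(A)$. There is a quadratic space $T$ of signature $(2,6)$ with $C^+(T)\cong M_4(D)\times M_4(D)$, and a homomorphism $\mathcal G\to\mathrm{Spin}(T)$ taking $u$ to a circle $u_x$, such that*
$$U_+=(V_1\otimes\Lambda_1)\oplus(V_2\otimes\Lambda_2),\qquad U_-=(V_1\otimes V_2)\oplus(\Lambda_1\otimes\Lambda_2).\tag{7.2.1}$$
*The variety $A_+(x)$ is isogenous to $A^2$, and $S$ is an isogeny factor of $A_-(x)$.*

*Proof.* Let $\tau$ be the non-trivial automorphism of $F$. The algebra $B\otimes_FB^\tau$ is Brauer equivalent to $D\otimes F$. The field $E$ splits $B$ and $D$, so it splits $B^\tau$. Hence there is an embedding $\beta:E\to B$ restricting to $F$ as $\tau$.

Let $T$ be the rational vector space $B$ with the quadratic form $-\mathrm{tr}_{F/\mathbb Q}\circ\mathrm{nrd}$. The two real places of $F$ contribute the signatures $(0,4)$ and $(2,2)$. Let $(b,e)\in\mathcal G$ act by $t\mapsto bt\beta(e)$. We get the orthogonal decomposition
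$$T_{\mathbb C}=(V_1\otimes\Lambda_2)\oplus(V_2\otimes\Lambda_1).\tag{7.2.2}$$

The action factors through the simply connected group $\mathrm{Res}_{F/\mathbb Q}SL_1(B)^2$, acting by left and right multiplication. It therefore lifts to $\mathrm{Spin}(T)$. The half-spin representations of each summand in (7.2.2) are its two tensor factors. The spin representation of $T_{\mathbb C}$ is the graded tensor product of those of the two summands, which gives (7.2.1).

The two representations in (7.2.1) are not isomorphic, and the isomorphism class of each is Galois invariant. So $C^+(T)=C_+\times C_-$, with $C_\pm$ central simple of degree $8$. Conjugation by an anisotropic vector interchanges the factors. The projector of $U_-$ onto $V_1\otimes V_2$ is a Galois invariant idempotent $e_0\in C_-$. The algebra $e_0C_-e_0$ is the rational form of $\mathrm{End}(V_1\otimes V_2)$ spanned by the image of $SL_1(B)$, which is $\mathrm{Cor}_{F/\mathbb Q}(B)$. Hence $C_\pm\cong M_4(D)$.

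By (7.2.2), the circle $u$ acts trivially on the real summand of signature $(0,4)$. In the summand of signature $(2,2)$, it rotates one definite plane with weight two and fixes the orthogonal plane. Composing $\beta$ with the conjugation of $E$ interchanges the roles of the two planes. We choose $\beta$ so that the positive plane rotates. Then $u$ maps to $u_x$, for a suitable orientation $x$ of that plane.

Finally, rational representations with isomorphic complexifications are isomorphic. The last statement follows by comparing (7.1.1) and (7.2.1). $\square$

### 7.3. Proof of Theorem 1.1.1

Let $X:=X_x$ be the variety provided by Proposition 7.2.1, and assume that $D(A)$ is $D_2$ or $D_3$.

**Proposition 7.3.1.** *The Hodge conjecture holds for all powers of $X$.*

*Proof.* The reductive group $\mathrm{Spin}(T)$ is the stabilizer of its invariant tensors. Theorem 1.1.2 thus gives $G(X)\subset\mathrm{Spin}(T)$.

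The Zariski dense subgroup $\mathbb T(\mathbb Q)$ of $\mathbb T$ acts by endomorphisms of $X$. So $G(X)$ is contained in the centralizer of the image of $\mathbb T$ in $\mathrm{Spin}(T)$. The centralizer of a torus is connected. By (7.2.2), its complex Lie algebra is $\mathfrak{gl}(V_1)\oplus\mathfrak{gl}(V_2)$. The centralizer is therefore the image of $\mathcal G$, which is $\mathrm{Hg}(X)$, by Lemma 7.1.1. Hence $G(X)=\mathrm{Hg}(X)$, and Lemma 3.1.1 applies. $\square$

The passage to the generalized conjecture uses Abdulali's method of domination [A1]. Set $Y':=A^k\times S^l$. Let $W\subset H^n(Y')$ be an irreducible Hodge substructure with $W^{p,q}=0$ for $\min(p,q)<c$. Set $\ell:=n-2c$. The weights of $u$ on $W_{\mathbb C}$ have absolute value at most $\ell$.

**Lemma 7.3.2.** *The Hodge structure $W(c)$ embeds in $H^\ell(X^\ell)$.*

*Proof.* Set $Q_1:=V_1\oplus\Lambda_2$ and $Q_2:=V_2\oplus\Lambda_1$. By (7.2.1), $H^1(X,\mathbb C)$ is the sum of two copies of $Q_1\otimes Q_2$. The space $W$ is a $\mathcal G$-module, by Lemma 7.1.1. Let
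$$W_0=\mathrm{Sym}^aV_1\otimes\mathrm{Sym}^bV_2\otimes\alpha_1^r\alpha_2^s$$
be an irreducible summand of $W_{\mathbb C}$. It occurs in $(Q_1\otimes Q_2)^{\otimes n}$, so $a+s\equiv b+r\equiv n\equiv\ell$ modulo $2$.

The bound on the weights of $u$ gives $b+|r|\leq\ell$. As $W$ is rational, $W_{\mathbb C}$ also contains a Galois conjugate $\mathrm{Sym}^bV_1\otimes\mathrm{Sym}^aV_2\otimes\alpha_1^{\pm s}\alpha_2^{\pm r}$ of $W_0$. This gives $a+|s|\leq\ell$.

The representation $\mathrm{Sym}^aV_1\otimes\alpha_2^s$ occurs in $Q_1^{\otimes(a+|s|)}$. Since $Q_1^{\otimes2}$ contains the trivial representation, it also occurs in $Q_1^{\otimes\ell}$. Likewise, $\mathrm{Sym}^bV_2\otimes\alpha_1^r$ occurs in $Q_2^{\otimes\ell}$. So $\mathrm{Hom}_{\mathcal G}(W,H^1(X)^{\otimes\ell})$ is non-zero. Any non-zero element is the required embedding. $\square$

Set $d:=\dim X^\ell$. By Lemma 7.3.2, the hard Lefschetz theorem and semisimplicity, there is a morphism of Hodge structures, up to a Tate twist,
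$$H^{2d-\ell}(X^\ell)\longrightarrow H^n(Y')$$
with image $W$. It is algebraic by Proposition 7.3.1, since $Y'$ is an isogeny factor of a power of $X$.

Let $R\subset X^\ell$ be a smooth complete intersection of very ample divisors, of dimension $\ell$. The Gysin map $H^\ell(R)\to H^{2d-\ell}(X^\ell)$ is surjective. So $W$ is the image of $H^\ell(R)$ under a cycle of codimension $\ell+c$ in $R\times Y'$. This cycle has dimension $\dim Y'-c$, and $W$ is supported on its projection to $Y'$. This completes the proof of Theorem 1.1.1. $\square$

**Remark 7.3.3.** The restriction to $D_2$ and $D_3$ enters only through Theorem 1.1.2. If $E$ is Galois over $\mathbb Q$, then $\tau$ extends to $E$, and so $E$ always splits $D(A)$. Theorem 1.1.2 for all definite quaternion algebras would therefore settle every fourfold with Galois $E$. When $E$ does not split $D(A)$, the construction of Proposition 7.2.1 is not available.

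## 8. Examples

### 8.1. Shimura curves satisfying the hypothesis

**Proposition 8.1.1.** *Let $p\in\{2,3\}$, and assume that no prime of $F$ above $p$ splits in $E$. There are infinitely many quaternion algebras $B$, each arising from a complete one-parameter family of abelian fourfolds whose very general member satisfies the hypotheses of Theorem 1.1.1.*

*Proof.* All local degrees of $E$ above $p$ and $\infty$ are even, so $E$ splits $D_p$. Choose a prime $\mathfrak p$ of $F$ above $p$. Infinitely many rational primes $q\neq p$ split in $F$ and have both factors inert in $E$. Indeed, this holds whenever the Frobenius element of $q$ in the Galois closure of $E$ is complex conjugation. Let $\Sigma$ be any finite set of such primes.

Let $B$ be ramified exactly at $\sigma_1|_F$, at $\mathfrak p$, and at the primes above $\Sigma$. Its corestriction is equivalent to $D_p$. The field $E$ splits $B$, so $B=(E/F,b)$ for some $b\in F^\times$. Take $H=E^2$ and $h=\langle1,-b\rangle$. The circles $u$ with the weights of Section 7.1 define polarizable Hodge structures on $H$, parametrized by a half-plane [Sh].

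For all but countably many $u$, the closure of $u$ over $\mathbb Q$ is not a torus. It then equals $\mathcal G$, by the proof of Lemma 7.1.1, and so the endomorphism algebra is $E$. $\square$

**Example 8.1.2.** Let $E=\mathbb Q\big(\sqrt{-3-\sqrt2}\big)$. The norm of $3+\sqrt2$ is $7$. Neither $7$ nor $14$ is a rational square, so $E$ is not Galois over $\mathbb Q$. As $7$ is not a square in $\mathbb Q_2$, the prime of $\mathbb Q(\sqrt2)$ above $2$ does not split in $E$. Proposition 8.1.1 applies with $p=2$. The same argument applies to $\mathbb Q\big(\sqrt{-a-\sqrt2}\big)$ for every odd $a\geq3$.

### 8.2. Products with abelian varieties of CM-type

The main theorem of the preprint [O1] states that the Hodge conjecture holds for every complex abelian variety of CM-type. Granting it, we get the following.

**Corollary 8.2.1.** *Let $A$ be as in Theorem 1.1.1 and let $M$ be an abelian variety of CM-type. Then the Hodge conjecture holds for all powers of $A\times M$.*

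*Proof.* Let $g\in G(X\times M)(\mathbb C)$. By [O1], $G(S\times M)=\mathrm{Hg}(S\times M)$, and $\mathrm{Hg}(X\times M)$ surjects onto this group. After multiplying $g$ by an element of $\mathrm{Hg}(X\times M)$, we may assume that it acts trivially on $H^1(S\times M)$.

By the proof of Proposition 7.3.1, $g$ acts on $H^1(X)$ as an element $(b,e)$ of $\mathcal G(\mathbb C)$. Its triviality on $\Lambda_1\otimes\Lambda_2$ forces $e=\pm1$. The element $(-1,-1)$ acts trivially on (7.2.1), so we may take $e=1$. Hence $g$ belongs to $\mathrm{Hg}(X)^{\mathrm{der}}\times\{1\}$, which is contained in $\mathrm{Hg}(X\times M)$ because $\mathrm{Hg}(M)$ is a torus. The statement follows from Lemma 3.1.1. $\square$

For example, let $S_1$ and $S_2$ be abelian surfaces with complex multiplication by $E$, of types $\{\bar\sigma_1,\sigma_2\}$ and $\{\bar\sigma_1,\bar\sigma_2\}$. The eightfold $A\times S_1\times S_2$ is of Weil type with respect to $E$, and its Weil classes are algebraic.
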